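\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bil}{\mathsf b}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\df}{def}

\title{Commutators and the dimension of\\ equiramified deformation spaces}
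\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\phi$ be a Galois cover of germs of curves in characteristic $p$ with wild inertia group $P$. Pries proved that the dimension $d_\phi$ of its equiramified deformation space is at most an explicit number $N_\phi$. For every $\phi$, we bound $N_\phi-d_\phi$ above and below in terms of the commutators of the higher ramification groups. The two bounds have the same order of magnitude. They show that $d_\phi=N_\phi$ holds for $\phi$ and all its tame pullbacks if and only if $[P^a,P^b]\subset P^{a+b}$ for all $a,b$. We give an exact formula for $d_\phi$ when $[P,P]$ has order at most $p$. When $[P,P]$ has order $p^2$, we show that the ramification filtration need not determine $d_\phi$, even up to a bounded error.
\end{abstract}

\section{Introduction}

A tamely ramified cover of a fixed curve is rigid once its branch points are specified. A wildly ramified cover is not, and it still moves in a family when one also specifies the higher ramification groups. By formal patching, the problem of counting the parameters of such a family is local at the branch points.

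Let $k$ be an algebraically closed field of characteristic $p>0$. Let $\phi$ be a connected Galois cover of $\Spec k[[u]]$ with group $I=P\rtimes\mu_m$, where $|P|=p^e>1$ and $p\nmid m$. A deformation of $\phi$ is \emph{equiramified} if its branch locus and ramification filtration are constant. Pries \cite[Theorem 4.6]{Pr} constructed a moduli space $\CM_\phi$ for these deformations, up to purely inseparable base change, and proved that its Krull dimension satisfies
\begin{equation}\label{Epries}
n_r\ \le\ d_\phi\ \le\ N_\phi:=n_1+\cdots+n_r .
\end{equation}
Here the wild part of $\phi$ is factored into $r$ elementary abelian steps, and $n_i$ counts the Artin--Schreier coefficients available at the $i$th step.

Pries showed that $d_\phi=N_\phi$ when $I$ is an abelian $p$-group or $P$ is elementary abelian, and that $d_\phi<N_\phi$ for one quaternion cover. She expected an exact formula depending only on the ramification filtration. Obus and Pries \cite{OP} found the dimension when $P$ is cyclic; see also \cite{TY}. For non-abelian $P$, the closest work is that of Gundlach and Seguin \cite{GS}. For odd $p$ and groups of nilpotency class two, they use the theory of Abrashkin \cite{Ab} to estimate the number of extensions with bounded last jump. Their local estimates are precise when that jump is small.

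\paragraph{Results.}

Let $P^a=I^{a/m}$ be the filtration of $P$ in the upper numbering. Let $\Delta_\phi\ge0$ be the smallest number such that
\[
[P^a,P^b]\subset P^{a+b-\Delta_\phi}\qquad\text{for all }a,b>0 .
\]
Definition \ref{Ddelta} attaches to the filtration a second invariant $\delta_\phi$, an explicit count of obstructions coming from commutators. The main result (Theorems \ref{Tlower} and \ref{Tupper}, with Lemma \ref{Ldelta}) is that, for every $p$ and every cover $\phi$,
\begin{equation}\label{Emain}
\frac{\Delta_\phi}{pm}-2\ \le\ N_\phi-d_\phi\ \le\ \delta_\phi\ \le\ e^2p^e\Delta_\phi .
\end{equation}
This strengthens both sides of \eqref{Epries}. The gap in \eqref{Epries} grows with the jumps, whereas the gap in \eqref{Emain} is controlled by $\Delta_\phi$ and $|P|$.

In particular, $d_\phi=N_\phi$ whenever $[P^a,P^b]\subset P^{a+b}$ for all $a,b$ (Corollary \ref{Cfull}). This includes all covers with $P$ abelian. It also includes all covers, with any inertia group, in which each jump is at least twice the preceding one. Conversely, the commutator condition is necessary if $d_\phi=N_\phi$ is to hold for all tame pullbacks of $\phi$ (Corollary \ref{Ciff}).

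Theorem \ref{Texact} proves the exact formula $d_\phi=N_\phi-\delta_\phi$ when $|[P,P]|=p$, with no restriction on $p$, $m$ or the jumps. This confirms the expectation of Pries for these groups, which include all extraspecial groups.

The bound on the order of $[P,P]$ is optimal. For every $p$, Theorem \ref{Texample} gives a group $P$ with $|[P,P]|=p^2$ and pairs of $P$-covers with the same filtration whose dimensions differ by at least $\Delta_\phi/11$, where $\Delta_\phi$ is arbitrarily large. So there is no general formula for $d_\phi$ in terms of the filtration. Moreover, any bounds in terms of the filtration must in general leave a gap of order $\Delta_\phi$, as \eqref{Emain} does.

\paragraph{Outline.}

Section \ref{Sback} defines the invariants and realizes $\CM_\phi$ as a completion of a variety. In Section \ref{Sjumps}, we pull a cover back to rigid polydiscs to prove a non-abelian form of the Hasse--Arf theorem. In Section \ref{Stower}, we use it to bound the number of equations imposed by each equiramified embedding problem, which gives the lower bound for $d_\phi$. Section \ref{Stwo} writes these equations down for groups of class two, and deduces the upper bound for all groups, the exact formula, and the example.

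\section{Galois covers and their moduli}\label{Sback}

This section fixes notation and adapts some known constructions to our setting.

\subsection{Invariants of the ramification filtration}

Let $x^m=u$ be the tame quotient of $\phi$. Put $z=1/x$ and $K=k((x))$, and let $\Gamma$ be the absolute Galois group of $K$.

Suppose $G$ is the Galois group of a finite $p$-extension of $K$, for example $G=P$. We write $G^a$ for the upper numbering over $K$, with $G^a=G$ for $a\le0$, and $G^{a+}=\bigcup_{b>a}G^b$. The \emph{conductor} is the last jump. We recall from \cite[IV]{Se} that this filtration is left continuous and compatible with quotients, that its jumps lie in $|G|^{-1}\ZZ$, and that $G^a/G^{a+}$ is elementary abelian and central in $G/G^{a+}$. The inclusion $[G_i,G_j]\subset G_{i+j}$ in the lower numbering gives
\begin{equation}\label{Eserre}
[G^a,G^b]\subset G^{a+b/|G|}.
\end{equation}

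Let $D_0^c=D_0^c(G)$ be the product of all iterated commutator subgroups, with any bracketing, of $G^{a_1},\dots,G^{a_s}$, where $s\ge2$, $a_i>0$ and $\sum a_i\ge c$. Put
\[
\hat G^c=G^cD_0^c,\qquad\qquad D_n^c=\prod_{a+b/p^n\ge c}[G^a,G^b]\quad(n\ge1),
\]
where $a,b>0$. These filtrations are left continuous and compatible with quotients, and $[\hat G^a,\hat G^b]\subset D_0^{a+b}$. We write $\mho(G)$ for the subgroup generated by $p$th powers.

Suppose $\mu_m$ acts on a finite $p$-group $Q$ and $\gamma\in\ZZ[1/p]$. Let $\mult_\gamma(Q)$ be the multiplicity of the character $\zeta\mapsto\zeta^\gamma$ in $\bigoplus A\otimes k$, where $A$ runs over the factors of a stable normal series of $Q$ with elementary abelian factors. If $m=1$, this is $\log_p|Q|$.

\begin{definition}\label{Ddelta}
Let $\Lambda$ be the set of positive $\gamma\in\ZZ[1/p]$ which are either non-integers or multiples of $p$. Let $p^{n(\gamma)}$ be the denominator of $\gamma$. Define
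\[
\delta_\phi=\sum_{\gamma\in\Lambda}\mult_\gamma\bigl(P^\gamma D^\gamma_{n(\gamma)}(P)/P^\gamma\bigr).
\]
\end{definition}

\begin{lemma}\label{Ldelta}
$\delta_\phi\le e^2p^e\Delta_\phi$.
\end{lemma}

\begin{proof}
By \eqref{Eserre}, only $\gamma\in p^{-e}\ZZ$ can contribute. Commutators of length greater than $e$ are trivial, so $D_n^\gamma\subset D_0^\gamma\subset P^{\gamma-e\Delta_\phi}$. Thus a graded piece $P^c/P^{c+}$ contributes only when $c<\gamma\le c+e\Delta_\phi$. This allows at most $ep^e\Delta_\phi$ values of $\gamma$, and the ranks of the graded pieces add up to $e$.
\end{proof}

A \emph{filtered group} is a finite $p$-group $H$ with an action $\iota$ of $\mu_m$ and a decreasing, left continuous filtration by stable normal subgroups $H^a$, equal to $H$ for small $a>0$ and trivial for large $a$. Stable subgroups and quotients inherit this structure. The number
\[
N(H)=\sum_{\ell\ge1,\ p\nmid\ell}\mult_\ell(H^\ell)
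\]
is additive in exact sequences. If $A$ is an irreducible $\FF_p[\mu_m]$-module of order $p^f$, the characters of $A\otimes k$ are $f$ distinct Frobenius conjugates. Writing the index in \cite[Definition 3.9]{Pr} as $p^j\ell$ with $0\le j<f$ and $p\nmid\ell$, one finds that $n_i=N(A)$ for the group $A$ of the $i$th step. Hence $N_\phi=N(P)$.

\subsection{Restriction to discs}

Let $C$ be the completion of an algebraic closure of $K$, with $v(x)=1$. For rational $a>0$, let $U_a$ be the rigid disc $\{y=1+\epsilon: v(\epsilon)\ge a\}$ over $C$. It is a group under multiplication. Given $w\in C$ with $v(w)=-1$, we pull covers of $K$ back to $U_a$ by the map $K\to\CO(U_a)$, $z\mapsto wy$. The next lemma is the geometric description of the upper numbering in \cite{De,AS}.

\begin{lemma}\label{Ldisc}
The pullback of a connected $G$-cover is a disjoint union of discs, each with stabilizer $G^a$.
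\end{lemma}

\begin{proof}
Write the extension as $k((t))$, with $x=f(t)$, and embed it in $C$ so that $z\mapsto w$. The pullback is $\{T: v(T)>0,\ v(wf(T)-1)\ge a\}$. By Weierstrass preparation, $v(f(T)-w^{-1})=\sum_{g\in G}v(T-gt)$. Suppose $t$ is a root nearest to $T$, and $v(T-t)=(j+1)/|G|$. Herbrand's formula gives $v(wf(T)-1)=\varphi(j)$, where $\varphi=\psi^{-1}$ is the Herbrand function. So the pullback is the union of the discs $v(T-gt)\ge(\psi(a)+1)/|G|$. Their stabilizer is $G_{\psi(a)}=G^a$.
\end{proof}

The following is a case of a theorem of Hu \cite{Hu}. We include a short proof.

\begin{lemma}\label{Lsemi}
Let $R$ be a $k$-algebra and $\Spec B\to\Spec R[z]$ a torsor under a finite $p$-group. For $c\ge0$, the set of points of $\Spec R$ whose geometric fibre has conductor at most $c$ at $z=\infty$ is closed.
\end{lemma}

\begin{proof}
The substitution $z\mapsto z(1+\epsilon)$ lifts to a map $B\to B[[\epsilon]]$, $h\mapsto\sum h_j\epsilon^j$, with $h_0=h$. Since $h$ is integral over $R[z]$, there is a number $d(h)$ such that $v(h)\ge-d(h)$ above $v(z)=-1$ in every fibre. A fibre has conductor at most $c$ if and only if it splits over $U_a$ for all $a>c$. This holds if and only if, for all $h$ and $j$, every value of $h_j$ above the point $z$ has valuation at least $-d(h)-jc$. Equivalently, the $i$th coefficient of the characteristic polynomial of $h_j$ over $R[z]$ has degree at most $i(d(h)+jc)$ on that fibre, for all $i$. These conditions are closed.
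\end{proof}

\subsection{A moduli space for filtered covers}\label{Smoduli}

We use Harbater's space of $p$-covers \cite{Ha}. Let $H$ be a filtered group and $R$ a perfect $k$-algebra. Consider $H$-torsors on $\Spec R[z]$ which are trivialized along $z=0$. They have no non-trivial automorphisms. Let $\CH_H(R)$ be the set of isomorphism classes of those whose pullback by $z\mapsto\zeta z$ is isomorphic to their pushout by $\iota(\zeta)$, for all $\zeta\in\mu_m$.

Let $F$ denote Frobenius, and let $A\subset H$ be stable, central and elementary abelian. The cohomology of $A$ on $\Spec R[z]$ relative to $z=0$ is computed by $F-1$ acting on $A\otimes zR[z]$, so it lives in degree one. Since $p\nmid m$, it follows that $\CH_H(R)\to\CH_{H/A}(R)$ is surjective, and that its fibres are principal homogeneous spaces for
\begin{equation}\label{EHA}
\CH_A(R)=\bigoplus_{p\nmid\ell}(A\otimes R)_\ell\,z^\ell .
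\end{equation}
Here the subscript $\ell$ denotes the $\zeta^\ell$-eigenspace.

Each geometric fibre of such a torsor has a local monodromy $\rho:\Gamma\to H$ at $z=\infty$, where $k$ is enlarged as needed. Let $M(H)\subset\CH_H$ be the subfunctor on which $\rho(\Gamma^a)\subset H^a$ for all $a>0$ and all fibres.

\begin{proposition}\label{Pmoduli}
\begin{itemize}
\item[(i)] $M(H)$ is the perfection of an affine $k$-scheme of finite type. The locus on which $\rho(\Gamma^a)=H^a$ for all $a$ is open.
\item[(ii)] Let $Q\subset H$ be stable and normal. The fibres of $M(H)\to M(H/Q)$ have dimension at most $N(Q)$.
\item[(iii)] The number $\df(H)=N(H)-\dim M(H)$ is non-negative, and $\df(H)\ge\df(Q)+\df(H/Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $A\neq1$ as above and use induction on $|H|$. Lift the universal torsor over $M(H/A)$ to $\CH_H$. By Lemma \ref{Lsemi}, some number $T$ bounds the conductors of all fibres of the lift, as well as the jumps of $H$. Twisting by the terms of \eqref{EHA} with $\ell\le T$ gives a family over
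\begin{equation}\label{Eambient}
S=M(H/A)\times\Aff^{n},\qquad n=\sum_{\ell\le T,\ p\nmid\ell}\mult_\ell(A),
\end{equation}
whose fibres have conductor at most $T$. Any other twist has conductor greater than $T$. So $M(H)\subset S$. It is closed, by Lemma \ref{Lsemi} applied to the quotients $H/H^{a+}$.

The map $\rho$ is surjective if and only if it is non-trivial in every quotient of order $p$, which is an open condition. For surjective $\rho$ and a jump $a$ of $H$, we have $\rho(\Gamma^a)\ne H^a$ if and only if $\rho$ has conductor less than $a$ modulo some normal subgroup properly contained in $H^a$. This is a closed condition, since conductors lie in $|H|^{-1}\ZZ$.

(ii) If $Q$ is central and elementary abelian, a non-empty fibre is a principal homogeneous space for $M(Q)=\Aff^{N(Q)}$. The general case follows by induction.

(iii) The first claim is (ii) with $Q=H$. Pullback by $z\mapsto sz$ defines a map $\Aff^1\times M(H)\to M(H)$. It is the identity for $s=1$ and has the trivial torsor as its value for $s=0$. Hence every irreducible component of $M(H)$ contains the trivial torsor. The fibre of $M(H)\to M(H/Q)$ through this point is $M(Q)$. Therefore $\dim M(H)\le\dim M(Q)+\dim M(H/Q)$.
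\end{proof}

Now let $R$ be a complete local $k$-algebra with residue field $k$, taken up to purely inseparable extension. The d\'evissage above applies also over $R((x))$, and produces the same groups \eqref{EHA}. It follows that $\phi$ extends to a point of $M(P)$, and that restriction to $z=\infty$ identifies the deformations of this point with those of $\phi$ (compare \cite{Ha,Ka}). By Proposition \ref{Pmoduli}(i), the equiramified deformations are parametrized by the completion of $M(P)$ at $\phi$. The construction in \cite{Pr} also divides by finite groups $\FF_q^*$, which does not affect dimensions. Thus
\[
d_\phi=\dim_\phi M(P).
\]

\section{Commutators and upper jumps}\label{Sjumps}

In this section, we fix a connected $G$-cover of $K$, where $G$ is any finite $p$-group. We show that a jump in $\Lambda$ is always caused by commutators or $p$th powers.

\subsection{Monodromy on polydiscs}

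For $\ba\in\QQ_{>0}^s$, let $U_\ba=\prod U_{a_i}$, with coordinates $y_i=1+\epsilon_i$. Let $\pi_\ba$ be its algebraic fundamental group at $(1,\dots,1)$. For $S\subset[s]=\{1,\dots,s\}$, write $a_S=\sum_{i\in S}a_i$, and put $|\ba|=a_{[s]}$. Fix a point of the cover above $z\in C$. Pullback by $z\mapsto z\prod_{i\in S}y_i$ gives a homomorphism
\[
\rho_S:\pi_\ba\to G .
\]
These are compatible with shrinking the polydisc, and $\rho_\emptyset=1$. By Lemma \ref{Ldisc}, $\rho_i=\rho_{\{i\}}$ has image $G^{a_i}$.

Two homomorphisms $\alpha,\alpha':\pi_\ba\to G$ define a finite \'etale \emph{comparison cover} of $U_\ba$, with fibre $G$ and monodromy $g\mapsto\alpha g\alpha'^{-1}$. It has a section through $1\in G$ if and only if $\alpha=\alpha'$.

\begin{lemma}\label{Lfibre}
Suppose $\alpha=\alpha'$ on $\{y_i=1\}$. Suppose both torsors are trivial on every disc obtained by fixing the coordinates other than $y_i$. Then $\alpha=\alpha'$ after $a_i$ is increased by any positive amount.
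\end{lemma}

\begin{proof}
The section of the comparison cover over $\{y_i=1\}$ extends formally. It sends a function $h$ on the cover to a series $\sum h_j\epsilon_i^j$, where the $h_j$ are functions on $\{y_i=1\}$. On each of the given discs, this series converges and is bounded by the supremum norm of $h$. Hence $v(h_j)+ja_i$ is uniformly bounded below. So the section converges on the smaller polydisc.
\end{proof}

Choose $a<a_i$ with $G^a=G^{a_i}$ and apply the lemma modulo $G^a$. This gives
\begin{equation}\label{Econg}
\rho_{S\cup\{i\}}\equiv\rho_S\pmod{G^{a_i}}\quad\text{on }\pi_\ba .
\end{equation}

The next lemma is a form of the logarithmic convexity of domains of convergence.

\begin{lemma}\label{Lconvex}
Let $\alpha,\alpha'$ be words in the $\rho_S$. Let $\Omega\subset\RR_{>0}^s$ be an open convex set such that both words are homomorphisms on $\pi_\ba$ for all rational $\ba\in\Omega$. If $\alpha=\alpha'$ at two rational points of $\Omega$, then $\alpha=\alpha'$ at every rational point of the segment joining them.
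\end{lemma}

\begin{proof}
Let $\Sigma$ be the segment. The condition $(v(\epsilon_i))_i\in\Sigma+[0,\infty]^s$ amounts to finitely many lower bounds on valuations of monomials, so it defines an affinoid $X$. Since $\Sigma$ is compact and $\Omega$ is open, $X$ is covered by finitely many $X\cap U_\bb$ with $\bb\in\Omega$ rational. Any intersection of these $U_\bb$ is a polydisc containing the base point. On it, the comparison covers are identified by the unique isomorphism which is the identity on the fibre $G$. They therefore glue to a finite \'etale cover $\operatorname{Sp}B\to X$.

The formal section through $1\in G$ is a map $B\to C[[\epsilon_1,\dots,\epsilon_s]]$. Each series in its image converges on the polydiscs at the two ends of $\Sigma$. The valuation of a term of the series on $U_\bb$ is an affine function of $\bb$. So the series converges on $U_\bb$ for every rational $\bb\in\Sigma$, and we obtain a section there.
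\end{proof}

\begin{lemma}\label{Llead}
Let $c$ be the conductor and $A=G^c$. The following hold for all rational $a<c$ close enough to $c$.
\begin{itemize}
\item[(i)] There is $\kappa\in A\otimes k$ such that, for every $w$, each component of the pullback by $z\mapsto wy$ is the $A$-torsor on $U_a$ with Artin--Schreier class $\kappa w^c\epsilon$. Also $\chi(\kappa)\neq0$ for every non-zero $\chi:A\to\FF_p$.
\item[(ii)] If the cover is $\mu_m$-invariant as in Section \ref{Smoduli}, then $\iota(\zeta)\kappa=\zeta^c\kappa$.
\item[(iii)] Let $\nu=\operatorname{ord}_p(c)$ and $b\in\QQ_{>0}$. Then $\rho_{\{1,2\}}=\rho_1\rho_2$ on $\pi_{(a,b)}$ if and only if $a+p^\nu b>c$.
\end{itemize}
\end{lemma}

The element $\kappa$ is the leading coefficient of the refined Swan conductor; compare \cite{Sa}.

\begin{proof}
The components are isomorphic $A$-torsors, since $A$ is central. For (i), we may divide by $\ker\chi$ and assume $A=\FF_p$. Take $w=z$. The class is represented by a finite sum $\sum_{p\nmid j}\lambda_j\epsilon^j$. On $U_a$, terms with $v(\lambda_j)+ja>0$ can be dropped, and the class is trivial only if all terms can be dropped. By Lemma \ref{Ldisc}, $v(\lambda_j)\ge-jc$ for all $j$, with equality for some $j$. If $j$ is the largest such index, the torsor over $U_c$ reduces to an Artin--Schreier curve of genus $(p-1)(j-1)/2$. But this torsor is a disc, so $j=1$. Thus $\lambda_1=\kappa z^c$ plus a term of larger valuation, with $\kappa\in k^*$. Everything except $\kappa z^c\epsilon$ can be dropped when $a$ is close to $c$. For general $w$, base change along an isometric $k$-embedding $C\to C$ taking $z$ to $w$. It takes $z^c$ to $w^c$, since $c\in\ZZ[1/p]$.

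Part (ii) is the case $w=\zeta z$.

For (iii), $\rho_{\{1,2\}}\rho_2^{-1}\rho_1^{-1}$ is a homomorphism to $A$ by \eqref{Econg}. It is trivial on $\{y_1=1\}$. On the disc $y_2=y$ its class is $\kappa z^c(y^c-1)\epsilon_1$. The minimum of $v(y^c-1)$ on $U_b$ is $p^\nu b$. This proves that the inequality is necessary. It is sufficient by Lemma \ref{Lfibre}, applied with a slightly smaller value of $a$.
\end{proof}

\subsection{Higher differences}

Order the subsets of $[s]$ by cardinality and then lexicographically. Define words $\beta_T$, for $T\ne\emptyset$, recursively by the ordered products
\begin{equation}\label{Ebeta}
\rho_S=\prod_{\emptyset\neq T\subset S}\beta_T .
\end{equation}
Let $\alpha_s$ be the ordered product of the $\beta_T$ with $T\neq[s]$, so that $\rho_{[s]}=\alpha_s\beta_{[s]}$. The group theory in the next proof is that of the Host--Kra cube groups \cite{HK}.

\begin{lemma}\label{Lcube}
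For every $\ba\in\QQ_{>0}^s$:
\begin{itemize}
\item[(i)] if $D_0^{|\ba|}=1$, then $\alpha_s$ is a homomorphism on $\pi_\ba$;
\item[(ii)] $\beta_{[s]}$ takes values in $\hat G^{|\ba|}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $s$, for all covers at once. The case $s=1$ is Lemma \ref{Ldisc}. For $s>1$, we know that $\beta_T$ takes values in $\hat G^{a_T}$ when $T\ne[s]$.

(i) For $g\in G$, let $g^{[T]}\in\prod_{S\subset[s]}G$ have entry $g$ when $S\supset T$ and entry $1$ otherwise. Then $[g^{[T]},h^{[T']}]=[g,h]^{[T\cup T']}$. For $\emptyset\ne T\ne[s]$, let $J_T=\{g^{[T]}:g\in\hat G^{a_T}\}$. We have $[J_T,J_{T'}]\subset J_{T\cup T'}$ if $T\cup T'\neq[s]$, and $[J_T,J_{T'}]=1$ otherwise. So each $J_T$ normalizes the subgroup generated by the later ones, and the ordered product $J=\prod J_T$ is a group.

The factors of an element of $J$ are determined recursively by its entries at the proper subsets $S$. So projection to these entries is injective on $J$. By \eqref{Ebeta}, the homomorphism $(\rho_S)_{S\ne[s]}$ takes values in the image of $J$. It therefore lifts to a homomorphism $\pi_\ba\to J$, whose entry at $[s]$ is $\alpha_s$.

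(ii) Passing to a quotient, assume $\hat G^{|\ba|}=1$. Then $\hat G^{c'}=1$ for some $0<c'<|\ba|$. By (i), Lemma \ref{Lconvex} applies to $\alpha_s$ and $\rho_{[s]}$ on $\Omega=\{\bb:|\bb|>c'\}$. If some $b_i>c'$, then $\rho_{S\cup\{i\}}=\rho_S$ for all $S$ by \eqref{Econg}. In that case \eqref{Ebeta} gives $\beta_T=1$ for all $T$ containing $i$. Finally, $\ba$ is a rational convex combination of such points $\bb$.
\end{proof}

We will also restrict to the diagonal $U_a\subset U_a^s$. There $\rho_S$ becomes the monodromy $\rho^{(j)}$ of the pullback by $z\mapsto zy^j$, where $j=|S|$. The word $\beta_T$ becomes a function $h_{|T|}$ with values in $G^a$, and \eqref{Ebeta} reads
\begin{equation}\label{Ediag}
\rho^{(j)}=h_1^{\binom j1}h_2^{\binom j2}\cdots h_j^{\binom jj}.
\end{equation}

\subsection{A non-abelian Hasse--Arf theorem}

\begin{theorem}\label{THA}
\begin{itemize}
\item[(i)] If $c>0$ has denominator $p^n>1$, then $G^c\subset G^{c+}D_n^c$.
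\item[(ii)] If $c$ is a positive multiple of $p$, then $G^c\subset G^{c+}D_0^c\,\mho(G^{c/p})$.
\item[(iii)] For rational $a>0$, we have $\mho(G^a)\subset\hat G^{pa}$.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) or (ii) fails, divide $G$ by the right hand side. That group is then trivial, and $c$ is the conductor. We derive a contradiction in each case.

(i) There is $c'<c$ such that $[G^a,G^b]=1$ on $\Omega=\{(a,b)\in\RR_{>0}^2:a+b/p^n>c'\}$. So $\rho_1\rho_2$ is a homomorphism on $\Omega$. By \eqref{Econg}, it equals $\rho_{\{1,2\}}$ when $a>c$ or $b>c$.

Choose a rational point $\ba_0\in\Omega$ on the line $a+b/p^n=c$, close to $(c,0)$. This line runs from $(c,0)$ to $(0,p^nc)$, and $p^nc>c$. Rotating it slightly about $\ba_0$, we obtain a segment in $\Omega$ through $\ba_0$ with rational ends, one in $\{a>c\}$ and the other in $\{b>c\}$. By Lemma \ref{Lconvex}, $\rho_{\{1,2\}}=\rho_1\rho_2$ at $\ba_0$. This contradicts Lemma \ref{Llead}(iii).

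(ii) Take $s=p$. There is $c'<c$ with $D_0^{c'}=1$. By Lemma \ref{Lcube}, $\alpha_p$ is a homomorphism on $\Omega=\{|\ba|>c'\}$, and $\beta_{[p]}=1$ when $|\ba|>c$. Choose $a$ just below $c$, and then $b$, so that
\[
a+(p-1)b<c<a+pb .
\]
Let $\ba_0=(a,b,\dots,b)\in\Omega$. For $1\notin S$, pull Lemma \ref{Llead}(iii) back along the map $(y_1,\prod_{i\in S}y_i)$. This gives $\rho_{S\cup\{1\}}=\rho_1\rho_S$ on $\pi_{\ba_0}$. Since $\rho_1$ is central, $\beta_T=1$ for all $T\supsetneq\{1\}$. In particular, $\beta_{[p]}=1$ at $\ba_0$.

The point $(c/p,\dots,c/p)$ lies between $\ba_0$ and a point of $\Omega$ with $|\ba|>c$. By Lemma \ref{Lconvex}, $\beta_{[p]}=1$ there too. So $h_p=1$ on $U_{c/p}$. Since $\mho(G^{c/p})=1$, equation \eqref{Ediag} gives $\rho^{(p)}=1$. But $y\mapsto y^p$ is a finite radicial surjection $U_{c/p}\to U_c$, so $\rho^{(p)}$ has image $G^c\neq1$.

(iii) We may assume $\hat G^{pa}=1$. On $U_a$, Lemma \ref{Lcube} gives $h_i=1$ for $i\ge p$. Pulling \eqref{Econg} back along $(y^p,y^j):U_a\to U_{pa}\times U_a$ gives $\rho^{(j+p)}=\rho^{(j)}$.

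Evaluate at one element of the fundamental group. Let $Q$ be the normal closure of $h_1^p,\dots,h_{p-1}^p$, and let $x_i$ be the class of $h_i^p$ in $Q/[Q,G]\mho(Q)$. By \eqref{Ediag},
\[
\sum_{i=1}^{p-1}\frac1p\left(\binom{j+p}{i}-\binom ji\right)x_i=0\qquad(0\le j<p).
\]
Modulo $p$, the coefficient of $x_i$ is the derivative of the polynomial $\binom Xi$ at $X=j$. These derivatives have degrees $0,\dots,p-2$, so they are independent as functions on $\FF_p$. Hence all $x_i$ vanish and $Q=[Q,G]\mho(Q)$. Since $G$ is a $p$-group, $Q=1$. Thus $h_1^p=1$, and $h_1=\rho^{(1)}$ takes every value in $G^a$.
\end{proof}

\begin{remark}
For abelian $G$, part (i) is the Hasse--Arf theorem, and (ii) and (iii) are the classical restrictions of Schmid \cite{Sc}. For nilpotency class less than $p$, Abrashkin \cite{Ab} gives generators for the ramification groups as sums of commutators indexed by expressions $\sum a_ip^{n_i}$. His formulas suggested the shape of the theorem. The exchange of the two variables in (i) is reminiscent of the symmetry of Herbrand functions in \cite{BH}.
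\end{remark}

\section{Towers of deformations}\label{Stower}

Following \cite{Pr}, we deform $\phi$ one step at a time. The new point is a bound for the codimension of the locus over which the equiramified embedding problem has a solution.

Let $\sigma$ be the last jump of $P$. Let $A\subset P^\sigma$ be an irreducible $\mu_m$-submodule, so that $N(A)=n_r$. Let $\overline\phi$ be the quotient of $\phi$ by $A$. If $A=P$, all invariants of $\overline\phi$ are zero.

\begin{theorem}\label{Tlower}
For every cover $\phi$,
\begin{equation}\label{Estep}
d_{\overline\phi}+n_r-(\delta_\phi-\delta_{\overline\phi})\ \le\ d_\phi\ \le\ d_{\overline\phi}+n_r .
\end{equation}
Every irreducible component of $\CM_\phi$ has dimension at least $N_\phi-\delta_\phi$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{Pmoduli}(ii). Since $A$ is irreducible, $\mult_\gamma(A)\le1$, and each $D_n^\gamma(P)$ either contains $A$ or meets it trivially. Hence
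\begin{equation}\label{Edd}
\delta_\phi-\delta_{\overline\phi}=\#\{\gamma\in\Lambda:\ \gamma>\sigma,\ A\subset D^\gamma_{n(\gamma)}(P),\ \mult_\gamma(A)=1\}.
\end{equation}

Embed $M(P)$ in $S=M(P/A)\times\Aff^n$ as in \eqref{Eambient}. Let $R$ be the perfection of the complete local ring at $\phi$ of a finite type model of $S$. By Proposition \ref{Pmoduli}(i), every geometric fibre $\rho$ over $R$ has filtration exactly $(P/A)^a$ modulo $A$. Such a fibre lies in $M(P)$ if and only if its conductor is at most $\sigma$.

\emph{The possible conductors.} Suppose a fibre has conductor $c>\sigma$. For $\sigma<a\le c$, the group $\rho(\Gamma^a)$ is a non-trivial stable subgroup of $A$, so it equals $A$. Thus $\rho(\Gamma^a)=P^aA$ for all $a\le c$. By Lemma \ref{Llead}(ii), $\mult_c(A)=1$. Since $c\le T$, at most $n-n_r$ integers prime to $p$ occur as $c$.

Now suppose $c\in\Lambda$. The group $A$ is central of exponent $p$, so it does not contribute to commutators or $p$th powers. If $c\notin\ZZ$, Theorem \ref{THA}(i) for $\rho$ gives $A\subset D^c_{n(c)}(P)$. If $c\in p\ZZ$, Theorem \ref{THA}(ii) for $\rho$ and Theorem \ref{THA}(iii) for $\phi$ give
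\[
A\subset D_0^c(P)\,\mho(P^{c/p})\subset\hat P^c=D_0^c(P).
\]
By \eqref{Edd}, the number of conductors $c>\sigma$ which occur is at most
\[
n'=n-n_r+\delta_\phi-\delta_{\overline\phi}.
\]

\emph{One equation for each conductor.} Factor the $P/A$-cover of $R((x))$ into steps of degree $p$. The ring $R$ is perfect and strictly henselian. So a step starting from a ring $R((t))$ has an equation $\omega^p-\omega=\sum_{j>0,\,p\nmid j}r_jt^{-j}$. Its conductor $j_0$ is the same on all fibres. Hence $r_j=0$ for $j>j_0$, and $r_{j_0}$ is a unit. After a change of parameter, the equation is $\omega^p-\omega=t^{-j_0}$, so the step ends in another ring of Laurent series over $R$. By induction, the whole $P/A$-cover is of the form $R((t))$.

Fix a non-zero $\chi:A\to\FF_p$. Let $\omega^p-\omega=\sum_{j>0,\,p\nmid j}r_jt^{-j}$ now denote the corresponding cover of this last ring. Let $\psi$ be the Herbrand function of the $P/A$-cover. For $a>\sigma$, the group $\Gamma^a$ is the ramification group of index $\psi(a)$ over the $P/A$-extension, and $\rho(\Gamma^a)$ is $1$ or $A$. So the $r_j$ with $j>\psi(\sigma)$ vanish on $M(P)$, while $r_{\psi(c)}\ne0$ at a fibre of conductor $c>\sigma$.

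It follows that $M(P)$ is cut out in $\Spec R$, as a set, by at most $n'$ functions $r_{\psi(c)}$. Krull's height theorem gives the lower bound in \eqref{Estep}. Applied on each irreducible component, it gives the last claim by induction on $r$.
\end{proof}

\begin{remark}
Let $\phi_j$ be the quotient of $\phi$ consisting of the first $j$ wild steps. Combining \eqref{Estep} with $d_{\phi_j}\ge n_j$ gives
\[
d_\phi\ \ge\ \max_{1\le j\le r}\bigl(n_j+\cdots+n_r-\delta_\phi+\delta_{\phi_j}\bigr).
\]
The term $j=r$ is the lower bound in \eqref{Epries}, and the term $j=1$ is $N_\phi-\delta_\phi$.
\end{remark}

\begin{corollary}\label{Cfull}
If $[P^a,P^b]\subset P^{a+b}$ for all $a,b$, then $d_\phi=N_\phi$. This applies if $P$ is abelian. It also applies, for arbitrary $I$, if any two consecutive distinct upper jumps $c<c'$ of $P$ satisfy $c'\ge2c$.
\end{corollary}

\begin{proof}
The hypothesis says that $\Delta_\phi=0$, so $\delta_\phi=0$. For the last claim, let $a\ge b$ be jumps. Then $[P^a,P^b]\subset P^{a+}\subset P^{2a}\subset P^{a+b}$.
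\end{proof}

\section{Obstructions from groups of class two}\label{Stwo}

For certain groups of class two, the equations of $M(H)$ can be written down. Their differentials give upper bounds for $d_\phi$.

\subsection{Equations}

Let $H$ be a filtered group with $H^{c+}=1$ and $H^c$ central. Suppose $[H,H]$ lies in a stable elementary abelian subgroup $A\subset H^c$. Then $V=H/Z(H)$ is elementary abelian, its jumps are less than $c$, and the commutator is an alternating bilinear map $V\times V\to A$. Choose a bilinear map $\bil$ with $\bil(g,h)-\bil(h,g)=[g,h]$. By averaging, we take $\bil$ to be $\mu_m$-equivariant. Let $H_\bil$ be the group $V\times A$ with product
\[
(g,\alpha)(h,\alpha')=(g+h,\ \alpha+\alpha'+\bil(g,h)).
\]

By \eqref{EHA}, $M(V)$ is the space of polynomials $f=\sum_{p\nmid\ell}f_\ell z^\ell$ with $f_\ell\in(V^\ell\otimes k)_\ell$. Let $\theta=z\,d/dz$. The Frobenius $F$ acts on $V\otimes k[z]$ by raising the second factor to the $p$th power.

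\begin{proposition}\label{Peq}
There is a closed embedding $M(H)\subset\Aff^{N(H)}$ for which the projection to $M(V)$ extends to a surjective linear map. On $M(H)$, the following equations hold.
\begin{itemize}
\item[$(E_0)$] For $\gamma\in p\ZZ$ with $\gamma>c$, the coefficient of $z^\gamma$ in $\bil(f,\theta f)$ equals $g_\gamma$, where $g_\gamma$ is a polynomial in the $p$th powers of the coordinates.
\item[$(E_n)$] For $n\ge1$, $\deg\,[F^n(\theta f),f]\le p^nc$.
\end{itemize}
If $H=H_\bil$, then $g_\gamma=0$ and these equations define $M(H)$.
\end{proposition}

For odd $p$, equations of this kind are derived in \cite{GS} from \cite{Ab}. The proof below includes $p=2$.

\begin{proof}
The product $g*h=gh\,\bil(g,h)^{-1}$ makes $H$ into an abelian group $H_0$ with $H_0/A=H/A$. The map $(g,(\bar g,\alpha))\mapsto g\alpha$ is a homomorphism $H_0\times_VH_\bil\to H$.

By Artin--Schreier--Witt theory, the points of $\CH_{H_0}(R)$ are the finite sums $\sum_{p\nmid\ell}X_\ell[z]^\ell$ with $X_\ell\in(H_0\otimes W(R))_\ell$. Let $f$ be the image of such a sum in $\CH_V$. The equation $F(g)=(f,0)g$ defines an $H_\bil$-torsor. Together the two torsors give an $H$-torsor $\rho$. This is a bijection $\CH_{H_0}\to\CH_H$, because it commutes with the map to $\CH_{H/A}$ and with the action of $\CH_A$.

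The conductor of $\sum X_\ell[z]^\ell$ is the largest $p^j\ell$ with $p^jX_\ell\ne0$ \cite{Sc,KW}. So $\rho$ maps to $M(H/A)$ if and only if $X_\ell\in B_\ell\otimes W$ for all $\ell$, where
\[
B_\ell=\{g\in H_0:\ p^jg\in H^{p^j\ell}A\text{ for all }j\ge0\}.
\]
Assume this. Then $\rho\in M(H)$ if and only if its conductor is at most $c$. On $U_a$, for $a>c$, both the $H_0$-torsor and the $H_\bil$-torsor reduce to $A$-torsors. We compute their classes, whose sum is the class of $\rho$.

Write $[1+\epsilon]^\ell-1=(q_{\ell,0},q_{\ell,1},\dots)$ in $W(\FF_p[\epsilon])$. Ghost components over $\ZZ[\epsilon]/\epsilon^2$ show that $q_{\ell,j}\equiv\ell\epsilon\pmod{\epsilon^2}$. Modulo $F-1$, the pullback of the $H_0$-torsor is $\sum_{\ell,j}F^j(p^jX_\ell)[z^{p^j\ell}q_{\ell,j}]$. The terms with $p^j\ell\le c$ have positive valuation and can be dropped. In the other terms, $p^jX_\ell\in A\otimes k$.

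For the $H_\bil$-torsor, choose $\eta\in V\otimes C$ with $F\eta-\eta=f$, and put $\tilde f=f(zy)-f(z)$. Write $g=g_0g_1$, where $g_0=(\eta,*)$ is a solution at $y=1$. The equation becomes
\[
F(g_1)=\bigl(\tilde f,\ [\tilde f,\eta]-\bil(f,\tilde f)\bigr)\,g_1 .
\]
Since $v(\tilde f)>0$ on $U_a$, the class is $[\tilde f,\eta]-\bil(f,\tilde f)$. Also $\tilde f\equiv\epsilon\,\theta f\pmod{\epsilon^2}$.

The total class is therefore $\lambda\epsilon$ plus terms of higher degree in $\epsilon$, where
\[
\lambda=[\theta f,\eta]-\bil(f,\theta f)+\sum_{p^j\ell>c}\ell\,F^j(p^jX_\ell)\,z^{p^j\ell}.
\]
Let $c^*$ be the maximum of $2c$ and the exponents which occur in the last sum. The higher coefficients have valuation at least $-c^*$, so they can be dropped when $a>c^*/2$. If $c^*>2c$, then $v(\lambda)=-c^*$ and the conductor is $c^*$. In either case, the conductor is at most $c$ if and only if $v(\lambda)\ge-c$.

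Now $\eta=F^{-1}f+\cdots+F^{-n}f+F^{-n}\eta$. Since $\deg f<c$, the term $[\theta f,F^{-n}\eta]$ has valuation at least $-c$ for large $n$. Every exponent in $[\theta f,F^{-n}f]$ has denominator exactly $p^n$. We separate the condition $v(\lambda)\ge-c$ according to the exponents. Those with denominator $p^n$ give $(E_n)$. Integers prime to $p$ determine the $X_\ell$ with $\ell>c$ in terms of $f$. A multiple $\gamma=p^j\ell$ of $p$ gives $(E_0)$ with $g_\gamma=\ell F^j(p^jX_\ell)$.

It remains to choose coordinates. For $\ell\le c$, take a composition series of $(H_0^\ell\otimes W(k))_\ell$ passing through $(B_\ell\otimes W(k))_\ell$. Lift generators of its factors to elements $e_i$, and write $X_\ell=\sum[t_i]e_i$. This gives $N(H)$ coordinates in all, and $f$ is a surjective linear function of them. On $M(H)$, only the $e_i\in B_\ell\otimes W(k)$ occur. So $g_\gamma=\ell\sum t_i^{p^j}F^j(p^je_i)$, summed over those $i$. If $H=H_\bil$, then $H_0$ has exponent $p$, so $g_\gamma=0$ and $B_\ell=H^\ell$ for $\ell\le c$.
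\end{proof}

Let $\xi\in M(V)$ be the variation of $f$ along a tangent vector to $\Aff^{N(H)}$. The image of $\theta$ contains no exponent divisible by $p$, so $\bil(f,\theta\xi)$ and $-\bil(\theta f,\xi)$ agree at those exponents. Hence, for every $n\ge0$, the differentials of the equations $(E_n)$ are, up to sign, the corresponding coefficients of
\begin{equation}\label{Ediff}
L_n(\xi)=[F^n(\theta f),\xi].
\end{equation}

\subsection{An upper bound for arbitrary covers}

\begin{theorem}\label{Tupper}
For every cover $\phi$, we have $d_\phi\le N_\phi-\Delta_\phi/(pm)+2$.
\end{theorem}

\begin{proof}
Assume $\Delta_\phi>0$. Choose jumps $a\ge b$ and $c$ such that $[P^a,P^b]$ lies in $P^c$ but not in $P^{c+}$, and $a+b-c=\Delta_\phi$. Then $c>a$. Put $H=P^b/P^{c+}$, $Q=H^a$ and $A=H^c$. By Proposition \ref{Pmoduli}(iii), $N_\phi-d_\phi\ge\df(P)\ge\df(H)$.

\emph{Reduction to class two.} If $a=b$, then $[H,H]\subset A$, and we put $\tilde H=H$. Suppose $a>b$. Then $2a-\Delta_\phi>c$, so $Q$ is abelian. Let $H_1\supset Q$ be its centralizer in $H$. The group $E=H/H_1$ embeds in $\Hom(Q,A)$, so it is elementary abelian. Put $\tilde H=Q\rtimes E$, filtered by the subgroups $Q^s\rtimes E^s$.

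The map $(g',g)\mapsto(g'g^{-1},gH_1)$ is a homomorphism $H\times_{H/Q}H\to\tilde H$ which respects the filtrations. Fix $\rho\in M(H)$ with image $\tau\in M(E)$. This homomorphism maps the fibre of $M(H)\to M(H/Q)$ through $\rho$ injectively to the fibre $M(\tilde H)_\tau$. By Proposition \ref{Pmoduli}(ii),
\[
\dim M(H)_\tau\le N(H_1/Q)+\dim M(\tilde H)_\tau .
\]
This holds for all such $\tau$, and $N(H)=N(H_1/Q)+N(\tilde H)$. So $\df(H)\ge\df(\tilde H)$.

In both cases, Proposition \ref{Peq} applies to $\tilde H$, and $[V^a,V^b]\ne0$ for $V=\tilde H/Z(\tilde H)$. It suffices to prove that $\df(\tilde H)\ge(a+b-c)/(pm)-2$. For this we may replace $(a,b)$ by a pair with $[V^a,V^b]\neq0$ and $a+b$ maximal. Both numbers are still less than $c$.

\emph{The rank of the equations.} Choose $\mu_m$-eigenvectors $e_1\in V^a\otimes k$ and $e_2\in V^b\otimes k$, and a linear form $\chi$ on $A\otimes k$, with $\chi[e_1,e_2]\ne0$. Choose integers $a'\in(a-pm,a]$ and $b'\in(b-pm,b]$ such that the eigencharacters are $\zeta^{a'}$ and $\zeta^{b'}$, and $a'\equiv1\equiv-b'\pmod p$. Let $n$ be the number of $i\ge0$ with $\gamma_i:=a'+b'-ipm>c$. Then $n\ge(a+b-c)/(pm)-2$. For $i<n$, both $a'-ipm$ and $b'-ipm$ are positive.

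Let $Z$ be an irreducible component of $M(\tilde H)$, viewed as a reduced subvariety of $\Aff^{N(\tilde H)}$. Consider the linear functions $\lambda_j=\chi[e_1,f_{b'-jpm}]$. They are zero for $j<0$, by the maximality of $a+b$. Let $i_0<n$ be the first index for which $\lambda_{i_0}$ is not identically zero on $Z$, and choose a point of $Z$ where it is non-zero. If there is no such index, put $i_0=n$ and choose any point.

Consider the $n$-dimensional space of variations
\[
\xi=e_1\sum_{0\le j<n-i_0}\xi_jz^{a'-jpm}+e_2\sum_{0\le j<i_0}\xi'_jz^{b'-jpm}.
\]
Suppose $\xi$ is induced by a tangent vector to $Z$ at the chosen point. The equations $\lambda_j=0$ for $j<i_0$ give $\xi'_j=0$, since $[e_1,e_1]=0$. By \eqref{Ediff}, the equation $(E_0)$ at $\gamma_i$ then gives $\sum_j\xi_j\lambda_{i-j}=0$ for $i_0\le i<n$. This system is triangular with diagonal entries $\lambda_{i_0}$. So $\xi=0$. The tangent space, and hence $Z$, has codimension at least $n$.
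\end{proof}

A \emph{tame pullback} of $\phi$ is a connected component of its normalized pullback by $u=u_1^{\,s}$, where $p\nmid s$.

\begin{corollary}\label{Ciff}
The equality $d_{\phi'}=N_{\phi'}$ holds for every tame pullback $\phi'$ of $\phi$ if and only if $[P^a,P^b]\subset P^{a+b}$ for all $a,b$.
\end{corollary}

\begin{proof}
The pullback has the same wild inertia group, and the upper jumps over the base are multiplied by $s$. So $\Delta_\phi/m$ is multiplied by $s$. Apply Corollary \ref{Cfull} if $\Delta_\phi=0$, and Theorem \ref{Tupper} with $s$ large otherwise.
\end{proof}

\subsection{An exact formula when $[P,P]$ has order $p$}

\begin{theorem}\label{Texact}
Suppose $|[P,P]|=p$. Let $c$ be the largest number with $[P,P]\subset P^c$. For $n\ge0$, let $c_n=\max\{a+b/p^n:[P^a,P^b]\ne1\}$. Then $d_\phi=N_\phi-\delta_\phi$, and
\[
\delta_\phi=\#\{\ell\in p\ZZ: c<\ell\le c_0,\ \ell\equiv c\}+\sum_{n\ge1}\#\{\ell\in\ZZ\setminus p\ZZ: p^nc<\ell\le p^nc_n,\ \ell\equiv c\},
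\]
where the congruences are modulo $m\ZZ[1/p]$.
\end{theorem}

\begin{proof}
Let $A=[P,P]\cong\FF_p$. By Lemma \ref{Llead}(i) and (ii), applied to $P/P^{c+}$, the group $\mu_m$ acts on $A$ by $\zeta^c$. In particular $pc\equiv c$. The formula for $\delta_\phi$ now follows from its definition.

If $P^{c+}\neq1$, the group of the last step meets $[P,P]$ trivially. Then $\delta_\phi=\delta_{\overline\phi}$ by \eqref{Edd}, and $d_\phi=d_{\overline\phi}+n_r$ by \eqref{Estep}. So we may assume $P^{c+}=1$, and Proposition \ref{Peq} applies to $P$. By Theorem \ref{Tlower}, it suffices to show that the $\delta_\phi$ equations indexed by the pairs $(n,\ell)$ in the formula have independent differentials at $\phi$. This says that a linear map is surjective. That map is obtained by taking $\mu_m$-invariants in the corresponding map for the $P$-cover of $K$. Since taking invariants is exact, we may assume $m=1$.

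Choose a basis $(e_j)$ of $V$ adapted to both of the flags $V^a$ and $(V^b)^\perp$. Let $a_j$ be the largest $a$ with $e_j\in V^a$, and $b_j$ the largest $b$ with $[e_j,V^b]\ne0$. These are integers less than $c$, and $c_n=\max_j(a_j+b_j/p^n)$. Let $S_n$ be the set of $j$ which attain this maximum. We may assume $c_0>c$. Let $n_1$ be the largest $n$ with $c_n>c$.

Write $h=\theta f=\sum h_je_j$ and $h_j^*=[e_j,h]$. The $V$-quotient of $\phi$ has filtration exactly $V^a$. So $\deg h_j=a_j$ and $\deg h_j^*=b_j$. Call the leading coefficients $\eta_j$ and $\eta_j^*$. For the same reason, the $\eta_j$ with a common value of $a_j$ are linearly independent over $\FF_p$.

A variation $\xi$ has coordinates $\xi_j=[e_j,\xi]$ of degree at most $b_j$, and $L_n(\xi)=\sum_jh_j^{p^n}\xi_j$. We claim that
\[
(L_n)_n:\ \bigoplus_jz^{b_j}k[[x]]\longrightarrow\bigoplus_{n=0}^{n_1}z^{p^nc_n}k[[x]]
\]
is surjective. This suffices, because monomials of $\xi$ whose exponent is non-positive or divisible by $p$ do not affect the coefficients indexed by our pairs $(n,\ell)$.

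Let $w_n$ be the vector with $j$th entry $\eta_j^{p^n}$ for $j\in S_n$, and $0$ otherwise. By Nakayama's lemma, we must show that $w_0,\dots,w_{n_1}$ are independent. We have $L_0(h)=[h,h]=0$. For $n\ge1$, the polynomial $L_n(h)=\theta[F^nh,f]$ has degree at most $p^nc$, by $(E_n)$. Taking the coefficient of $z^{p^nc_n}$ gives
\begin{equation}\label{Eorth}
\sum_{j\in S_n}\eta_j^{p^n}\eta_j^*=0\qquad(0\le n\le n_1).
\end{equation}

Suppose $\sum_{n=n_0}^{n_1}\alpha_nw_n=0$ with $\alpha_{n_0}\neq0$, and put $S=S_{n_0}$. Each $j\in S$ must lie in a later $S_n$. The set of $t$ for which a given $j$ maximizes $a_j+tb_j$ is an interval, so $S\subset S_{n_0+1}$. Hence all $j\in S$ have the same pair $(a_j,b_j)$. Let $n_2\le n_1$ be maximal with $S\subset S_{n_2}$. The function $\max_j(a_j+tb_j)$ is affine on $[p^{-n_2},p^{-n_0}]$, so $S_n=S$ for $n_0\le n<n_2$.

The relation gives $\sum_{n=n_0}^{n_2}\alpha_n\eta_j^{p^n}=0$ for $j\in S$. The Moore matrix $(\eta_j^{p^n})$, with $j\in S$ and $n_0\le n<n_0+|S|$, is invertible. Therefore $n_2\ge n_0+|S|$. But then \eqref{Eorth}, for these $|S|$ values of $n$, says that the same matrix annihilates the non-zero vector $(\eta_j^*)_{j\in S}$. This is a contradiction.
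\end{proof}

\begin{example}
The quaternion cover of \cite[Section 4.5]{Pr} has $p=2$ and jumps $1,1,3/2$. Here $N_\phi=3$, $c=c_1=3/2$ and $c_0=2$. The only obstruction is at $\ell=2$, and we recover $d_\phi=2$.

Next let $p$ be odd and let $I$ be the Heisenberg group of order $p^3$. Let $b<a<c$ be integers congruent to $1$ modulo $p$ with $a+b/p\le c\le a+b$. Proposition \ref{Peq}, with $f=(z^a,z^b)$ and a general coefficient $X_c$, gives a cover with these jumps. (See \cite{El} for the possible jumps in degree $p^3$.) Every cover with these jumps has $\Delta_\phi=a+b-c$ and
\[
N_\phi-d_\phi=\lfloor(a+b)/p\rfloor-\lfloor c/p\rfloor .
\]
So the coefficient of $\Delta_\phi$ in Theorem \ref{Tupper} cannot be increased in general.
\end{example}

\subsection{Example: a commutator subgroup of order $p^2$}

\begin{theorem}\label{Texample}
For every $p$, there is a $p$-group $P$ with $|[P,P]|=p^2$ which has the following property. There are pairs $\phi,\phi'$ of $P$-Galois covers with the same ramification groups, and with $\Delta_\phi$ arbitrarily large, such that
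\[
d_\phi=N_\phi-\delta_\phi\qquad\text{and}\qquad d_{\phi'}\ge d_\phi+\Delta_\phi/11 .
\]
\end{theorem}

\begin{proof}
Let $E=\FF_{p^{11}}$ and $\kappa\in E\setminus\FF_p$. Put $V=E\oplus E$ and $A=\FF_p^2$. Define $B:E\times E\to A$ by $B(g,h)=(\operatorname{Tr}(gh),\operatorname{Tr}(\kappa gh))$. Let $P=H_\bil$, where $\bil((g,h),(g',h'))=B(g,h')$. Then $Z(P)=[P,P]=A$.

Let $b$ be a large integer prime to $p$, and let $a=pb+1$. Let $c$ be the least integer prime to $p$ with $c\ge a+b/p^5$. Filter $P$ by $P\supset(E\oplus0)\times A\supset A$, with jumps $b<a<c$. Any cover with this filtration has $\Delta_\phi=a+b-c$. This is less than $b$ and tends to infinity with $b$.

Write $f=(g,h)$. For $n\ge1$, the term $B(g,F^n(\theta h))$ has degree at most $a+p^nb\le p^nc$. By Proposition \ref{Peq}, $M(P)\subset\Aff^{N(P)}$ is therefore defined by the vanishing of the coefficients of $z^\ell$ in
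\[
\begin{array}{ll}
B(g,\theta h),&\text{for } c<\ell\le a+b,\ p\mid\ell;\\[2pt]
B(F^n(\theta g),h),&\text{for } p^nc<\ell\le p^na+b,\ p\nmid\ell,\ 1\le n\le4 .
\end{array}
\]
Each coefficient has two components, so there are exactly $\delta_\phi$ scalar equations.

Number the primitive idempotents $e_0,\dots,e_{10}$ of $E\otimes k$ so that $Fe_i=e_{i+1}$. Then $\kappa e_i=\kappa_ie_i$ with distinct $\kappa_i$. Also $B(e_i,e_i)=(1,\kappa_i)$, and $B(e_i,e_j)=0$ for $i\ne j$. For $t=0$ or $t\in k\setminus\FF_{p^{11}}$, put
\[
w_t=e_0+te_5,\qquad g=w_tz^a,\qquad h=e_{10}z^b .
\]
All the equations hold, since $F^nw_t=e_n+t^{p^n}e_{n+5}$ for $0\le n\le4$. No non-zero element of $\Hom(E,\FF_p)$ vanishes on $w_t$ or on $e_{10}$, so the $V$-quotient has the required filtration. The coordinate $X_c\in A\otimes k$ is free. For each non-zero $\chi:A\to\FF_p$, at most one value of $\chi(X_c)$ makes the conductor modulo $\ker\chi$ less than $c$. So a general $X_c$ gives a cover $\phi_t$ with filtration exactly the given one.

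Let $\phi=\phi_t$ with $t\neq0$, and vary only $h$. The differential of the equation indexed by $(n,\ell)$ is a non-zero multiple of $B(F^nw_t,\cdot)$, applied to the coefficient of $z^{\ell-p^na}$. This exponent lies in $(0,b]$ and is prime to $p$. The ten components of the maps $B(F^nw_t,\cdot)$, for $0\le n\le4$, are independent, because they span the coordinates dual to $e_0,\dots,e_9$. Hence the $\delta_\phi$ equations have independent differentials, and $d_\phi=N_\phi-\delta_\phi$.

Let $\phi'=\phi_0$, and put $L=p^4a+b-p^4c=(1-1/p)b+O(1)$. Require the coefficients of $g$ in degrees greater than $a-L/p^4$ to lie in $ke_0$. This defines a linear subspace through $\phi'$ of codimension $10(1-1/p)L/p^4+O(1)$. These are the only coefficients of $g$ which enter the equations with $n=4$. So on this subspace, each of the $(1-1/p)L+O(1)$ pairs of equations with $n=4$ takes values in the line $k(1,\kappa_4)$, and reduces to one equation. By Krull's height theorem,
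\[
d_{\phi'}\ \ge\ N_\phi-\delta_\phi+\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{10}{p^4}\Bigr)L-O(1)\ \ge\ d_\phi+\frac{3b}{32}-O(1).
\]
Since $3/32>1/11$ and $b>\Delta_\phi$, the theorem follows for large $b$.
\end{proof}

\end{document}
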